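\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\vec}{\bm}

\begin{document}

\begin{center}
{\LARGE Energy dependence and real part of high energy elastic hadron-hadron amplitudes from the higher matrix cumulants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Elastic hadron-hadron scattering at high energy and small momentum transfer is studied in the model of the stochastic vacuum without truncating the matrix cumulant expansion. For Gaussian field strengths the higher matrix cumulants do not vanish but grow with powers of $\ln s$. Their leading logarithms are calculated to all orders and summed in closed form, for $C=+1$ and $C=-1$ exchange and for mesons as well as three-quark baryons. At fixed parton positions the $C=+1$ amplitude contains a finite number of Regge poles, with intercepts given by the vacuum parameters. The amplitude thus acquires an energy dependence and a real part at fixed hadron size. The result is shown to be asymptotically exact in the joint limit of weak vacuum fields and high energy.
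\end{abstract}

\section{Introduction}

The subject of this article is the elastic scattering of hadrons at large c.m.\ energy $\sqrt s$ and small momentum transfer. Nachtmann \cite{na91} related such reactions to correlation functions of lightlike Wegner-Wilson lines. Dosch, Ferreira and Kr\"amer \cite{dfk} evaluated the corresponding correlation function of two loops to lowest order in the model of the stochastic vacuum (MSV) \cite{msv}. Berger and Nachtmann \cite{bn} introduced a matrix cumulant expansion for it. Keeping the second cumulant they obtained a good description of $d\sigma/dt$. Their amplitude is purely imaginary, and it depends on $s$ only through hadron radii which are fitted at each energy. They left open whether the expansion converges, whether the higher cumulants produce a real part and $C=-1$ exchange, and how three-quark baryons are to be included.

The later applications known to us have not gone beyond the second matrix cumulant. In the loop-loop correlation model \cite{ssp,ssdp} the higher ones are taken to vanish for a Gaussian measure, and the energy dependence is added phenomenologically. The MSV itself is regarded as giving constant total cross sections \cite{gm}. However, factorisation of the colour components and factorisation of the colour matrices are different assumptions \cite{kd,ssdp}. It is the former which defines the model for scattering \cite{dfk,na96}. It fixes all matrix cumulants, and the correlation function becomes a sum of ladder and crossed ladder graphs.

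Such graphs have been studied for perturbative quark-quark scattering. Fried and Gabellini \cite{fg} derived the logarithm in the two-gluon term by functional methods and proposed a rule for selecting the leading terms of higher order. Feng and Lam \cite{fl} factorised a class of leading graphs into primitive colour structures, with explicit coefficients through three exchanged gluons. These papers are the closest to ours in technique, and we compare with them in Sect.~3.4.

Our aim is to find the leading logarithm of every order for colourless hadrons in the MSV and to sum the series. In Sect.~2 we define the amplitudes. In Sect.~3 we reduce the sum over all graphs to a finite system of linear differential equations and solve it. The main result is the meson-meson correlation function (\ref{main}). In Sect.~4 we treat three-quark baryons and $C=-1$ exchange. Sect.~5 contains our conclusions and the limitations of the result.

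\section{The hadronic amplitudes}

In the functional integral approach the amplitude for $h_1+h_2\to h_1+h_2$ is \cite{dfk,na96,bn}
\begin{equation}
T_{fi}=2is\int d^2b_T\,e^{i\vec q_T\cdot\vec b_T}\;\overline{(1-S)},
\qquad S=\langle W_+W_-\rangle_G .
\label{amp}
\end{equation}
The bar is the average over the transverse parton positions with the normalised overlap functions, which we take to be Gaussian and independent of $s$.

Let $n_\pm$ be lightlike vectors with $2n_+\cdot n_-=1$, such that the hadron momenta are $\sqrt s\,n_\pm$. Parton $i$ of $h_1$ moves on the line $xn_++r_i$ and parton $j$ of $h_2$ on $yn_-+r'_j$. The transverse vectors $\vec r_i,\vec r'_j$ are measured from the point $o$ midway between the hadron centres. As in \cite{dfk,bn} we apply the non-abelian Stokes theorem to pyramids with apex $o$, using the fan-type surface ordering of \cite{na96}. The face between $o$ and the world line of parton $i$ gives
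\begin{align}
U_i&={\rm P}\exp\int_{-\infty}^{\infty}dx\,A_i(x),\nonumber\\
A_i(x)&=-ig\int_0^1dv\,v\;r_i^\mu n_+^\nu\,
\hat G^a_{\mu\nu}\big(v(xn_++r_i)\big)\,T^a .
\label{line}
\end{align}
Here $\hat G$ is the field strength transported to $o$ along a straight line, and $T^a=\lambda^a/2$. For $h_2$ we define $V_j$ and $B_j(y)$ in the same way. For a meson and a baryon, respectively,
\begin{equation}
W_+=\tfrac13\tr\big(U_qU_{\bar q}^{-1}\big),\qquad
W_+=\tfrac16\,\epsilon_{\alpha\beta\gamma}\epsilon_{\alpha'\beta'\gamma'}
U_1^{\alpha\alpha'}U_2^{\beta\beta'}U_3^{\gamma\gamma'} .
\label{loops}
\end{equation}
Both are expectation values $\langle\otimes_iU_i\rangle_\psi$ in a colour singlet state $\psi$, with each $U_i$ in the representation of its parton.

Beyond the second cumulant the integrals over infinitely long lightlike lines diverge, so the energy has to be kept finite. We do this by the replacement
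\begin{equation}
A_i(x)\to e^{-i\mu|x|}A_i(x),\quad
B_j(y)\to e^{-i\mu|y|}B_j(y),\quad
\mu=\frac{M^2}{\sqrt s}-i0 .
\label{reg}
\end{equation}
It puts the eikonal propagators off shell by a fixed hadronic amount of order $M^2$ and switches off the connecting pieces at infinity. This is the $\delta$ regulator of \cite{esv} with imaginary $\delta$. The mass $M$ will only set the scale of the logarithm. In Sect.~3.4 we check the prescription against lines at a finite relative rapidity.

\section{Evaluation of the meson-meson scattering amplitude}

We use the MSV as specified by assumptions 1--3 of \cite{na96}. Correlators of an odd number of components $\hat G^a_{\mu\nu}$ vanish. Those of an even number are sums over all pairings, with
\begin{align}
\big\langle g^2\hat G^a_{\mu\nu}(x_1)&\hat G^b_{\rho\sigma}(x_2)\big\rangle_G
=\frac{\pi^2G_2}{24}\,\delta^{ab}\Big\{(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})
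\big[\kappa D+(1-\kappa)D_1\big]\nonumber\\
&+(z_\sigma z_\nu g_{\mu\rho}-z_\rho z_\nu g_{\mu\sigma}
+z_\rho z_\mu g_{\nu\sigma}-z_\sigma z_\mu g_{\nu\rho})(1-\kappa)D_1'\Big\}.
\label{msv}
\end{align}
Here $z=x_1-x_2$, $D_1'=dD_1/dz^2$, and $G_2$ is the gluon condensate. In position space the functions of \cite{dfk,bn} are
\begin{equation}
D=\zeta K_1(\zeta)-\tfrac14\zeta^2K_0(\zeta),\qquad
D_1=\zeta K_1(\zeta),\qquad \zeta=\frac{\sqrt{-z^2+i0}}{\lambda},
\end{equation}
where $\lambda=8a/3\pi$ and $a$ is the correlation length. Eqs.~(\ref{line})--(\ref{msv}) define $S$ as a power series in $G_2$. This series is the object of our study.

For two points on the pyramid of $h_1$ we have $n_+^2=n_+\cdot z=0$, and therefore $\langle AA\rangle=0$. Likewise $\langle BB\rangle=0$. The only contraction is
\begin{equation}
\langle A_i^a(x)B_j^b(y)\rangle=\delta^{ab}\,k_{ij}(xy+i0),
\end{equation}
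\begin{align}
k_{ij}(u)=\frac{\pi^2G_2}{48}&\int_0^1\!dv\!\int_0^1\!dv'\,vv'\Big\{
\vec r_i\cdot\vec r'_j\,\big[\kappa D+(1-\kappa)D_1\big]\nonumber\\
&-(1-\kappa)\big[\tfrac12vv'u\;\vec r_i\cdot\vec r'_j
+(\vec z_T\cdot\vec r_i)(\vec z_T\cdot\vec r'_j)\big]D_1'\Big\},
\label{kernel}
\end{align}
with $\vec z_T=v\vec r_i-v'\vec r'_j$ and $-z^2=vv'u+\vec z_T^2$.

The derivation needs only the following properties of $k_{ij}$. It is analytic off the negative real axis and real for $u>0$. In every sector $|\arg u|\le\pi-\delta$ it is continuous at $u=0$ and satisfies
\begin{equation}
|k_{ij}(u)|\le {\rm const}\cdot G_2\,(1+|u|/a^2)^{-3/2}.
\label{decay}
\end{equation}
The bound holds because in such a sector the curly bracket in (\ref{kernel}) is bounded and decreases exponentially in $|vv'u|^{1/2}$.

Our results will depend on $k_{ij}$ only through the real numbers
\begin{equation}
X_{ij}=2\pi\int_0^\infty du\,k_{ij}(u),\qquad \omega_{ij}=\frac{3}{2\pi}X_{ij}.
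\label{X}
\end{equation}
$X_{ij}$ is $\pi^2G_2/24$ times the double integral $I(\vec r_i,\vec r'_j)$ of \cite{bn}. With $\phi_n(\vec r)=(|\vec r|/\lambda)^nK_n(|\vec r|/\lambda)$ it reads
\begin{align}
X_{ij}=\frac{\pi^3G_2}{24}\Big\{&\frac{\kappa\lambda^2}{2}\,\vec r_i\cdot\vec r'_j
\int_0^1dv\,\big[\phi_2(v\vec r'_j-\vec r_i)+\phi_2(\vec r'_j-v\vec r_i)\big]\nonumber\\
&+(1-\kappa)\lambda^4\big[\phi_3(\vec r_i-\vec r'_j)-\phi_3(\vec r_i)-\phi_3(\vec r'_j)+8\big]\Big\}.
\label{Xexp}
\end{align}
The last three terms come from the endpoints $v=0$ and $v'=0$. They are not displayed in \cite{bn} because they cancel in
\begin{equation}
\chi=\sum_{i,j}\sigma_i\sigma_jX_{ij},\qquad \sigma_q=1,\quad\sigma_{\bar q}=-1 .
\end{equation}
In this notation the second cumulant approximation of \cite{bn} is
\begin{equation}
S\approx\tfrac23\,e^{-i\chi/3}+\tfrac13\,e^{2i\chi/3}.
\label{BN}
\end{equation}
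Sects.~3.1 and 3.2 apply to mesons and baryons alike.

\subsection{A rapidity expansion of the correlation function}

A common rescaling of all $x$, or of all $y$, preserves the path ordering. We may therefore rotate all contours, $x\to e^{-i\pi/4}x$ and $y\to e^{-i\pi/4}y$. The argument of $k$ moves to the imaginary axis without crossing the cut. The contraction, including the Jacobian, becomes
\begin{equation}
\tilde k(xy)=-i\,k(-ixy),\qquad \tilde k(-u)=-\tilde k(u)^* .
\end{equation}
Parton and colour indices are omitted where possible. The damping factor becomes $\exp(-e^{-L/2}|x|/a)$, and the same for $y$, with
\begin{equation}
L=Y-\frac{i\pi}{2},\qquad Y=\ln\frac{s}{s_0},\qquad s_0=M^4a^2 .
\label{L}
\end{equation}
All integrals now converge absolutely. They are holomorphic in $L=Y+i\varphi$ for $|\varphi|<\pi$, and we keep $\varphi$ general in this subsection.

For $x,y>0$ we introduce rapidities by $x=ae^{\xi-Y/2}$ and $y=ae^{Y/2-\eta}$. The damping factors are then
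\begin{equation}
c_+(\xi)=\exp\big(-e^{\xi-Y-i\varphi/2}\big),\qquad
c_-(\eta)=\exp\big(-e^{-\eta-i\varphi/2}\big),
\end{equation}
which are smoothed step functions $\theta(Y-\xi)$ and $\theta(\eta)$. We split the fields into parts which are even and odd under reflection of the line:
\begin{align}
A^\ev(\xi)&=x\,[A(x)+A(-x)],& A^\od(\xi)&=\tfrac12x\,[A(x)-A(-x)],\nonumber\\
B^\ev(\eta)&=y\,[B(y)+B(-y)],& B^\od(\eta)&=\tfrac12y\,[B(y)-B(-y)].
\end{align}
Contractions of an even with an odd field vanish. With $u=a^2e^{\xi-\eta}$ the others are
\begin{equation}
\langle A^\ev B^\ev\rangle=4iu\,{\rm Im}\,\tilde k(u),\qquad
\langle A^\od B^\od\rangle=u\,{\rm Re}\,\tilde k(u).
\label{eo}
\end{equation}

Let $Q(u)=\int_u^\infty du'\,k(u')$. By Cauchy's theorem $\int_u^\infty du'\,\tilde k(u')=Q(-iu)$ for $u\ge0$. Hence we can write
\begin{equation}
B^\ev=\frac{d\beta}{d\eta},\qquad
\langle A^\ev(\xi)\beta(\eta)\rangle=4i\,{\rm Im}\,Q(-iu).
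\label{beta}
\end{equation}
Since $Q(0)=X/2\pi$ is real, this contraction vanishes for $u\to0$ as well as for $u\to\infty$. By (\ref{decay}) all contractions in (\ref{eo}) and (\ref{beta}) are $O(G_2\,e^{-|\xi-\eta|/2})$. The $B$ fields contract only with $A$ fields, so Wick's theorem evaluates the multilinear terms of $W_-$ on these contractions, taken as ordinary functions of $\eta$. We may thus treat $\beta$ as an ordinary function which vanishes for $\eta\to\pm\infty$.

We shall need three integrals:
\begin{align}
\int d\xi\,\langle A^\od(\xi)B^\od(\eta)\rangle&=\frac{X}{2\pi},\label{s1}\\
\int d\xi\,\langle A^\ev(\xi)\beta(\eta)\rangle&=iX,\label{s2}\\
\int_{\xi'>\xi}d\xi\,d\xi'\,\langle A^\ev(\xi)\beta(\eta)\rangle
\langle A^\od(\xi')B^\od(\eta)\rangle&=\frac12\cdot iX\cdot\frac{X}{2\pi}.\label{s3}
\end{align}
In (\ref{s3}) both contractions join the same pair of partons. The first integral is ${\rm Re}\,Q(0)$. For the other two we integrate $f(u)/u$ around the right half plane, avoiding the origin by a small semicircle. This gives $\int_0^\infty(du/u)\,{\rm Im}f(-iu)=\frac\pi2f(0)$. Choosing $f=Q$ yields (\ref{s2}). In (\ref{s3}) the $\xi'$ integral is ${\rm Re}\,Q(-iu)$, and $f=Q^2$ yields the result.

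Now let $U(\xi)$ be the connector from $-x$ to $x$ and $V(\eta)$ that from $-y$ to $y$. They obey
\begin{align}
\frac{dU}{d\xi}&=c_+\Big(\tfrac12\{A^\ev,U\}+[A^\od,U]\Big),\nonumber\\
-\frac{dV}{d\eta}&=c_-\Big(\tfrac12\{B^\ev,V\}+[B^\od,V]\Big).
\label{ode}
\end{align}
The substitution $A^\ev\to-A^\ev$ turns $U$ into $U^{-1}$, that is, $h_1$ into its antiparticle. Therefore
\begin{equation}
S=S_++S_-,
\end{equation}
where the $C=+1$ part $S_+$ has an even number of contractions $\langle A^\ev B^\ev\rangle$ and the $C=-1$ part $S_-$ an odd number. By (\ref{eo}), $S_+$ is real and $S_-$ is imaginary for real $L$.

The essential step is to remove the total derivative (\ref{beta}) by a transformation along the line. Put $\gamma=\frac12c_-\beta$ and $\tilde V=e^\gamma Ve^\gamma$, so that $\tilde V=V$ at $\eta=\pm\infty$. With $\Gamma=\ad\gamma$ we have
\[
(e^\gamma)'e^{-\gamma}=\frac{e^\Gamma-1}{\Gamma}\,\gamma',\qquad
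e^{-\gamma}(e^\gamma)'=\frac{1-e^{-\Gamma}}{\Gamma}\,\gamma',\qquad \Gamma\beta=0 .
\]
Inserting this in (\ref{ode}) gives $-d\tilde V/d\eta=\frac12\{\tilde B^\ev,\tilde V\}+[\tilde B^\od,\tilde V]$, where
\begin{align}
\tilde B^\ev&=-c_-'\beta+2c_-\sinh\Gamma\;B^\od
+c_-\Big(\cosh\Gamma-\frac{\sinh\Gamma}{\Gamma}\Big)B^\ev\nonumber\\
&=-c_-'\beta+c_-^2\,[\beta,B^\od]+\text{terms with at least three fields},\label{Be}\\
\tilde B^\od&=c_-\cosh\Gamma\;B^\od
+\frac{c_-}{2}\Big(\sinh\Gamma-\frac{\cosh\Gamma-1}{\Gamma}\Big)B^\ev\nonumber\\
&=c_-B^\od+\text{terms with at least two fields}.\label{Bo}
\end{align}

In (\ref{ode}) the odd fields act only by conjugation. They can be absorbed into colour rotations of the even fields,
\begin{equation}
R_i(\xi)={\rm P}\exp\int_\xi^\infty d\xi'\,c_+\ad A_i^\od,\qquad
R'_j(\eta)={\rm P}\exp\int_{-\infty}^\eta d\eta'\,\ad\tilde B_j^\od .
\end{equation}
Here larger $\xi'$ and smaller $\eta'$, respectively, stand to the left. To first order in the even fields, $\ln U_i$ and $\ln V_j$ are
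\begin{equation}
\alpha_i=\int d\xi\,c_+R_i(\xi)A_i^\ev(\xi),\qquad
\alpha'_j=\int d\eta\,R'_j(\eta)\tilde B_j^\ev(\eta).
\label{alpha}
\end{equation}
The full $\ln U_i$ is a Lie algebra element which is odd in $A^\ev$. (The use of $\ln U$ as the field of odd signature follows \cite{ch}.) A single generator has zero expectation value in a singlet state, so
\begin{equation}
W_+=1+\frac12\Big\langle\Big(\sum_i\alpha_i^aT_i^a\Big)^2\Big\rangle_\psi
+\frac16\Big\langle\Big(\sum_i\alpha_i^aT_i^a\Big)^3\Big\rangle_\psi
+O\big((A^\ev)^4\big).
\label{Wexp}
\end{equation}
This holds to all orders in $A^\od$. The same formula holds for $W_-$ with $\alpha'_j$ and $\tilde B^\ev$.

We can now count logarithms. We call the monomials in (\ref{Be}) and (\ref{Bo}) even and odd vertices. Each vertex carries one $\eta$ integration, and its fields contract with fields of $W_+$ at $\xi=\eta+O(1)$. Up to exponential tails, $c_-$ and $c_+$ confine $\eta$ to $0<\eta<Y$. The exception is the boundary vertex $-c_-'\beta$, which is confined to $\eta=O(1)$. So each vertex gives at most one factor $Y$, and the boundary vertex gives none. Every other even vertex contains at least two fields.

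It follows that a term of order $G_2^n$ with $m$ even vertices is $O(Y^{n-m})$. This power is reached only if all its vertices are among the three written out in (\ref{Be}) and (\ref{Bo}). Further, $\tilde B^\ev$ is odd in $\beta$ and $\tilde B^\od$ is even. By (\ref{Wexp}), $S_+-1$ then contains $m=2,4,\dots$ and $S_-$ contains $m=3,5,\dots$. The leading logarithms are therefore
\begin{equation}
S_+-1:\quad G_2^nY^{n-2},\qquad\qquad S_-:\quad G_2^nY^{n-3}.
\label{count}
\end{equation}

The estimate is uniform in $n$. Since $W_+$ is built from ordered exponentials, each contraction inserts into it one matrix of bounded norm. Let $\varepsilon=G_2a^4\le1$ and $Y\ge1$, and replace all contractions by their moduli. The sum of all even vertices, integrated over rapidities, is then at most $C(\varepsilon+\varepsilon^2Y)$. For the odd vertices the bound is $C\varepsilon Y$. The constant $C$ depends on the parton positions but not on $\varepsilon$ or $Y$. The vertices in $W_-$ are ordered in $\eta$, so the moduli of all terms with at least $m$ even vertices add up to at most
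\begin{equation}
\big[C(\varepsilon+\varepsilon^2Y)\big]^m\,e^{C\varepsilon Y},
\label{major}
\end{equation}
with a suitably enlarged $C$. The same argument for the untransformed fields bounds the $n$th order by $(C\varepsilon Y)^n/n!$ for every $\varepsilon$. Thus the series for $S$ converges at any finite energy and field strength.

Finally, each order is a polynomial in $L$, up to a negative power of $s$. To see this, use the untransformed fields and write $c_\pm$ as superpositions of sharp steps, for instance $c_-(\eta)=\int d\eta_0\,c_-'(\eta_0)\theta(\eta-\eta_0)$. Hold fixed the displacements of the steps from $0$ and $Y$, and the differences $\xi-\eta$ of the contractions. All these offsets have exponentially decreasing weights. What remains is the volume of a polytope, defined by bounds on single $\eta$'s and on their differences. Once $Y$ exceeds a fixed multiple of the largest offset, no chain of saturated inequalities can join the two ends of the interval, and the volume is a polynomial in $Y$. Larger offsets contribute $O(e^{-\delta Y})$ with some $\delta>0$. The same applies to the $\varphi$ derivative, so by the Cauchy-Riemann equation the polynomial depends only on $Y+i\varphi$. For $S_+$ its coefficients are real. Hence the highest power of $L$ gives the leading logarithm of both the real and the imaginary part.

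\subsection{Calculation of the leading logarithms using the MSV}

The highest power of $Y$ comes from the region where the vertices other than boundary vertices are far from each other and from both ends of the interval. There $c_\pm=1$, and fields of $W_+$ which contract with different vertices are ordered like these vertices. The only other ordering that matters is that between the two fields contracted with one vertex $[\beta,B^\od]$. It is covered by (\ref{s3}).

A leading term has exactly $m$ fields $\beta$ and $m$ fields $A^\ev$. Their contractions pair the $m$ factors $\alpha$ in (\ref{Wexp}) with the $m$ factors $\alpha'$. We call each pair an exchange. From (\ref{s2}), (\ref{Be}), (\ref{alpha}) and the antisymmetry of the adjoint generators, one exchange gives the $8\times8$ matrix
\begin{equation}
-iX_{ij}\Big[R_i(0)-\int_0^Yd\eta\;R_i(\eta)\,\ad B_j^\od(\eta)\,R'_j(\eta)^T\Big].
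\label{exch}
\end{equation}
Let exchange $\nu=1,\dots,m$ join parton $i_\nu$ to parton $j_\nu$. Let $\eta_\nu$ be its rapidity in (\ref{exch}), with $\eta_\nu=0$ for the first term. The exchange contains factors $\ad A^\od$ above $\eta_\nu$ and factors $-\ad B^\od$ at and below $\eta_\nu$. All of them stand in order of decreasing rapidity. We say that the exchange is open at $\eta$ if $\eta_\nu<\eta$.

It remains to contract the odd fields. Consider first a field $B^\od$ of exchange $\nu$ and a field $A^\od$ of the same exchange. They lie on opposite sides of $\eta_\nu$. If $B^\od$ comes from $R'$, it is pinned to $\eta_\nu$ and one power of $Y$ is lost. If it is the explicit factor in (\ref{exch}), no power is lost. The two generators are then adjacent and give the Casimir value $3$, and (\ref{s3}) yields the factor $-\frac12\omega_{i_\nu j_\nu}$.

Otherwise a field $B^\od(\eta)$ of exchange $\nu$, explicit or not, contracts with a field $A^\od$ of another exchange $\nu'$ which is open at $\eta$. By (\ref{s1}) this gives $-(X_{i_{\nu'}j_\nu}/2\pi)\,t^c_{\nu'}t^c_\nu$, where $t^c_\nu$ are the adjoint generators on exchange $\nu$. The colour indices of the exchanges are joined by the invariant tensors in
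\begin{equation}
\langle T_i^aT_k^b\rangle_\psi=\frac{p_{ik}}{6}\,\delta^{ab},\qquad
\big\langle (T_{i_1}^aT_{i_2}^bT_{i_3}^c)_{\rm sym}\big\rangle_\psi
=\frac{p_{i_1i_2i_3}}{12}\,d^{abc}.
\label{p}
\end{equation}
This defines the weights $p$ for $h_1$; those for $h_2$ are called $p'$. On these tensors $\sum_\nu t_\nu^c=0$, and so $t^c_{\nu'}t^c_\nu=-3/(m-1)$ for $m=2,3$. Each such contraction thus gives the number $\omega_{i_{\nu'}j_\nu}/(m-1)$.

All weights are now numbers, and we can sum them by increasing $\eta$. Let $f_K(\eta)$ be the total weight accumulated below $\eta$ if exactly the exchanges in $K\subset\{1,\dots,m\}$ are open. In an interval $d\eta$ either an exchange outside $K$ supplies a field from $R'$, or one more exchange opens. Hence
\begin{align}
\frac{df_K}{d\eta}={}&\frac{1}{m-1}\sum_{\nu'\in K}\sum_{\nu\notin K}
\omega_{i_{\nu'}j_\nu}\,f_K\nonumber\\
&+\sum_{\nu\in K}\Big[\frac1{m-1}\sum_{\nu'\in K\setminus\nu}\omega_{i_{\nu'}j_\nu}
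-\frac12\omega_{i_\nu j_\nu}\Big]f_{K\setminus\nu}.
\label{system}
\end{align}
Any subset of the exchanges may use the boundary vertex, so $f_K(0)=1$ for all $K$. At the upper end all exchanges are open, and we put $F_m=f_{\{1,\dots,m\}}(L)$.

There are $m!$ pairings, and $\delta^{ab}\delta^{ab}=8$, $d^{abc}d^{abc}=40/3$. With $\simeq$ denoting equality of the leading logarithms in every order of $G_2$, we obtain
\begin{align}
S_+&\simeq1-\frac19\,\Omega,\qquad
\Omega=\sum p_{ik}\,p'_{jl}\,X_{ij}X_{kl}\,F_2,\label{Splus}\\
S_-&\simeq\frac{5i}{324}\sum p_{i_1i_2i_3}\,p'_{j_1j_2j_3}\,
X_{i_1j_1}X_{i_2j_2}X_{i_3j_3}\,F_3 .\label{Sminus}
\end{align}

These sums also describe a limit of the complete function $S$. Let $\varepsilon\to0$ and $s\to\infty$ with $\varepsilon Y$ and the parton positions fixed. By (\ref{count}) each order of $\varepsilon^{-2}(S_+-1)$ and of $\varepsilon^{-3}S_-$ tends to its leading logarithm. Applying (\ref{major}) with $2\varepsilon$ in place of $\varepsilon$ bounds the $n$th order by ${\rm const}\cdot2^{-n}$. Dominated convergence then shows that the errors in (\ref{Splus}) and (\ref{Sminus}) are $o(\varepsilon^2)$ and $o(\varepsilon^3)$, respectively.

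The system (\ref{system}) is triangular. For a single exchange only the last term is present, and $F_1=1-\frac12\omega_{ij}L$. For two exchanges $(i,j)$ and $(k,l)$ we have $f_\emptyset=1$ and
\[
f_{\{1\}}=1+\big(\omega_{il}-\tfrac12\omega_{ij}\big)\frac{e^{\omega_{il}\eta}-1}{\omega_{il}} .
\]
One more integration gives
\begin{align}
F_2=1+\Big\{&\big(\omega_{il}-\tfrac12\omega_{kl}\big)
\Big[L+\big(\omega_{il}-\tfrac12\omega_{ij}\big)
\frac{e^{\omega_{il}L}-1-\omega_{il}L}{\omega_{il}^2}\Big]\nonumber\\
&+\big((i,j)\leftrightarrow(k,l)\big)\Big\}.
\end{align}
Colour neutrality means $\sum_kp_{ik}=\sum_jp'_{jl}=0$. It allows us to complete the square,
\[
\sum_jp'_{jl}\,X_{ij}\big(X_{il}-\tfrac12X_{ij}\big)
=-\frac12\sum_jp'_{jl}\,(X_{ij}-X_{il})^2,
\]
and likewise in the sum over $k$. In this way we find
\begin{align}
\Omega={}&\sum_{i,j,k,l}p_{ik}p'_{jl}X_{ij}X_{kl}\big[1+(2\omega_{il}-\omega_{ij})L\big]
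+\sum_{i,j}\rho_{ij}\big(e^{\omega_{ij}L}-1-\omega_{ij}L\big),\nonumber\\
\rho_{ij}={}&\frac{1}{2X_{ij}^2}
\Big[\sum_kp_{ik}(X_{kj}-X_{ij})^2\Big]\Big[\sum_lp'_{jl}(X_{il}-X_{ij})^2\Big].
\label{general}
\end{align}
The expression is regular at $X_{ij}=0$.

\subsection{The meson-meson amplitude}

For mesons $p_{ik}=\sigma_i\sigma_k$ and $p_{i_1i_2i_3}=\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}$. We introduce the phases of a single parton in the field of the other dipole,
\begin{equation}
\chi_i=X_{iq}-X_{i\bar q},\qquad \chi'_j=X_{qj}-X_{\bar qj},
\end{equation}
so that $\chi=\chi_q-\chi_{\bar q}=\chi'_q-\chi'_{\bar q}$. Then $\rho_{ij}=(\chi_i\chi'_j)^2/2X_{ij}^2$. For the term linear in $L$ put $\Sigma=\chi_q+\chi_{\bar q}$ and $\Sigma'=\chi'_q+\chi'_{\bar q}$, and write $X_{ij}=X_0+\frac14(\sigma_i\Sigma'+\sigma_j\Sigma+\sigma_i\sigma_j\chi)$. This gives
\[
\sum_{i,j}\sigma_i\sigma_j\chi_i\chi'_jX_{ij}=X_0\chi^2+\tfrac34\chi\Sigma\Sigma',\qquad
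\sum_{i,j}\sigma_i\sigma_jX_{ij}^2=2X_0\chi+\tfrac12\Sigma\Sigma' .
\]
In (\ref{general}) we need twice the first sum minus $\chi$ times the second, which is $\chi\Sigma\Sigma'$. Our result for the $C=+1$ meson-meson amplitude is therefore
\begin{align}
T_{fi}\simeq{}&\frac{2is}{9}\int d^2b_T\,e^{i\vec q_T\cdot\vec b_T}\;\overline\Omega,\nonumber\\
\Omega={}&\chi^2+\frac{3}{2\pi}\,\chi\,(\chi_q+\chi_{\bar q})(\chi'_q+\chi'_{\bar q})\,L\nonumber\\
&+\sum_{i,j=q,\bar q}\frac{(\chi_i\chi'_j)^2}{2X_{ij}^2}
\Big[\Big(\frac{-is}{s_0}\Big)^{\omega_{ij}}-1-\omega_{ij}L\Big].
\label{main}
\end{align}
The first term is the result of \cite{dfk}, and it is the only leading term contained in (\ref{BN}). Each pair of partons adds a Regge pole with non-negative residue and intercept
\begin{equation}
1+\omega_{ij}=1+\frac{3X_{ij}}{2\pi}.
\end{equation}
By (\ref{Xexp}) the intercept is fixed by $G_2$, $\kappa$, $a$ and the parton positions. The average over the positions spreads these poles into a cut.

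With $L$ from (\ref{L}) the amplitude has a real part. For the leading logarithm of each order,
\begin{equation}
\frac{{\rm Re}\,T_{fi}}{s}\simeq\frac\pi2\,\frac{\partial}{\partial\ln s}\,
\frac{{\rm Im}\,T_{fi}}{s}.
\end{equation}
This is the relation between phase and energy dependence required by analyticity, whose absence was noted in \cite{bn}. For the total cross section $\sigma_T={\rm Im}\,T_{fi}/s$ at $t=0$ we get
\begin{equation}
\frac{d^2\sigma_T}{d(\ln s)^2}\simeq\frac1{4\pi^2}\int d^2b_T\;
\overline{\sum_{i,j}(\chi_i\chi'_j)^2\,(s/s_0)^{\omega_{ij}}}\;>0 .
\end{equation}
Near the apex (\ref{Xexp}) reduces to $X_{ij}\approx(\pi^3G_2\lambda^2/12)\,\vec r_i\cdot\vec r'_j$, so positive $\omega_{ij}$ occur with non-zero weight. The leading logarithmic cross section is thus convex in $\ln s$ and eventually rises, although the hadron radii are constant.

We can also read off the matrix cumulants of \cite{bn}. By colour invariance
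\[
\big\langle U_qU_{\bar q}^{-1}\otimes V_qV_{\bar q}^{-1}\big\rangle_G=S+S_8\,T^a\otimes T^a .
\]
The leading terms of $S_8$ have one even vertex. From $F_1$ we get $S_8\simeq-i\chi_L$ with
\begin{equation}
\chi_L=\chi-\frac{3L}{4\pi}\sum_{i,j}\sigma_i\sigma_jX_{ij}^2 .
\label{chiL}
\end{equation}
Taking the logarithm and using $(T^a\otimes T^a)^2=\frac29-\frac13T^a\otimes T^a$, we find for the sum of all cumulant terms
\begin{equation}
\sum_{n\ge1}C_{2n}\simeq-i\chi_L\,T^a\otimes T^a-\frac19\big(\Omega-\chi_L^2\big).
\label{cum}
\end{equation}
Here we keep $G_2^nL^{n-1}$ in the first colour structure and $G_2^nL^{n-2}$ in the second. For generic positions $C_4$ grows like $L$, and $C_{2n}$ grows like $L^{n-2}$ for $n\ge3$. So a Gaussian measure does not make the higher matrix cumulants vanish. For infinitely long lightlike loops the expansion fails to exist even term by term.

The bound $|S|\le1$, which (\ref{BN}) satisfies for every configuration, turns out to be a property of the truncation. Put both antiquarks at the apex. Then only $X\equiv X_{qq}$ is non-zero, and with $\omega=3X/2\pi$
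\begin{equation}
\Omega=\tfrac12X^2\big(1+\omega L+e^{\omega L}\big).
\label{single}
\end{equation}
The quarks are at $\pm\vec b_T$, so $X<0$ for small $b_T$. For fixed $\omega Y\le-2$ and small enough $\varepsilon$ we then have ${\rm Re}\,S>1$. Partial wave unitarity constrains only the average $\overline S$, but it can no longer be inferred configuration by configuration.

\subsection{Comparison with other calculations}

The third order of $S_+$ can be obtained exactly with a different regulator. Take the contractions between straight Euclidean lines at an angle $\theta$, for a Gaussian correlation function of common width and total weight $-X_{ij}\cot\theta$. The two line parameters of a contraction are then normally distributed with correlation coefficient $\cos\theta$.

The $C=+1$ colour factor is $\frac19(\frac i4)^2f^{abc}f^{abc}=-\frac16$, times the signs of the cyclic orders on the two loops. On the first loop this sign is the sum of $\sigma_i\,{\rm sgn}(x_\nu-x_{\nu'})$ over those pairs $(\nu\nu')=(12),(23),(31)$ which lie on a common line $i$. The same holds on the second loop. For centred normal variables with correlation coefficient $c$, the mean product of the signs is $(2/\pi)\arcsin c$. Choosing the same pair on both loops gives $c=\cos\theta$, in three ways. Choosing different pairs gives $c=-\frac12\cos\theta$, in six ways. Hence
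\begin{align}
S_+^{(3)}=\frac{\cot^3\theta}{6\pi}\sum_{i,j,k,l}&\sigma_i\sigma_j\sigma_k\sigma_l\,X_{ij}X_{kl}\nonumber\\
&\times\big[X_{ij}\arcsin(\cos\theta)-2X_{il}\arcsin(\tfrac12\cos\theta)\big].
\end{align}
We continue $\theta\to-iY$, where $Y$ is now the relative rapidity \cite{megg}. For large $Y$ we have $\cot\theta\to i$, and both arcsines become $i(Y-i\pi/2+\text{real constant})$. This reproduces the term linear in $L$ in (\ref{main}), including its phase.

For a single pair of lines, the logarithm in (\ref{chiL}) is the familiar first term of gluon reggeization. In agreement with \cite{fl}, the leading octet series stops there; we do not find the further terms proposed in \cite{fg}. In the singlet channel (\ref{single}) gives
\[
\Omega/X^2=\big(1-\tfrac12\omega L\big)^2+2\omega L+\tfrac1{12}(\omega L)^3+\dots
\]
The first two terms have the factorised form of \cite{fl}. The graphs selected there contain no further two-reggeon terms, so our results differ from five gluons on. The origin of the difference can be seen in the graph with gluon order $12345$ on one line and $32154$ on the other. The pair $(1,5)$, the gluon $2$ and the pair $(3,4)$ can be separated independently in rapidity, which gives three logarithms.

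\section{Proton-proton and proton-antiproton scattering for three-quark configurations}

For baryons we only need the weights (\ref{p}). If all generators act on the same quark, the expectation value is one third of a trace, and the weight is $1$. For three different quarks, (\ref{loops}) gives $\frac16\tr(T^a\{T^b,T^c\})=d^{abc}/12$, and the weight is again $1$. The remaining cases follow from $\sum_iT_i^a\psi=0$ and permutation symmetry:
\begin{equation}
p_{ik}=\begin{cases}\phantom{-}1&i=k,\\-\frac12&i\ne k,\end{cases}\qquad
p_{i_1i_2i_3}=\begin{cases}\phantom{-}1&\text{all equal or all different},\\
-\frac12&\text{otherwise}.\end{cases}
\label{pB}
\end{equation}
For an antibaryon $p_{i_1i_2i_3}$ changes sign.

Eqs.~(\ref{general}) and (\ref{pB}) give the $C=+1$ amplitude for arbitrary quark positions. There are nine Regge poles for baryon-baryon scattering and six for meson-baryon scattering. Only off-diagonal weights enter the two brackets of $\rho_{ij}$, and these weights are negative. So the residues are again non-negative.

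For the $C=-1$ part we solve (\ref{system}) with $m=3$ by Laplace transformation. Writing $w_{\nu'\nu}=\frac12\omega_{i_{\nu'}j_\nu}$ and summing over the six orders in which the exchanges can open, we obtain
\begin{align}
F_3=\sum_{\rm perm}\oint\frac{dz}{2\pi i}\,\frac{e^{zL}}{z}
\bigg\{\frac16&+\frac{w_{13}+w_{23}-w_{33}}{z-w_{13}-w_{23}}\nonumber\\
&\times\Big[\frac12+\frac{w_{12}-w_{22}}{z-w_{12}-w_{13}}
\Big(1-\frac{w_{11}}{z}\Big)\Big]\bigg\}.
\end{align}
The contour encloses all poles. The four terms correspond to three, two, one or no exchanges being open at $\eta=0$. From (\ref{amp}) and (\ref{Sminus}),
\begin{equation}
T_{pp}-T_{p\bar p}\simeq\frac{5s}{81}\int d^2b_T\,e^{i\vec q_T\cdot\vec b_T}\;
\overline{\sum p_{i_1i_2i_3}p'_{j_1j_2j_3}X_{i_1j_1}X_{i_2j_2}X_{i_3j_3}F_3}\,.
\label{odd}
\end{equation}
With $F_3=1$ this is the energy independent three-gluon exchange studied in \cite{rd}. The higher orders add poles with intercepts $1+w_{12}+w_{13}$, $1+w_{13}+w_{23}$ and their permutations.

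If two quarks coincide, $\det U=1$ turns the baryon expression in (\ref{loops}) into the meson one. For two such dipoles (\ref{Sminus}) starts with $+5i\chi^3/324$, whereas (\ref{BN}) gives $-i\chi^3/81$. The truncation thus has the wrong sign already in the lowest $C=-1$ term. Interchanging the two ends of a dipole reverses the sign of the complete $S_-$. For overlap functions which are symmetric under this interchange, $\overline{S_-}$ therefore vanishes to all orders. In this model the higher cumulants give no $C=-1$ exchange in the strict quark-diquark picture, and (\ref{odd}) requires a diquark of finite size.

\section{Conclusion}

We have evaluated the loop-loop correlation function of the MSV without truncating the matrix cumulant expansion. Because the two-point function is boost invariant and analytic, the even part of the field is a total derivative in rapidity. After removing it, the leading logarithms of all ladder and crossed ladder graphs obey the finite system (\ref{system}). Its solution gives the amplitudes (\ref{general}), (\ref{main}) and (\ref{odd}) and the leading part (\ref{cum}) of every matrix cumulant. The model then has Regge behaviour and a real part of its own, with intercepts determined by the vacuum parameters.

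The result has three limitations. First, the error is controlled for $G_2a^4\to0$ at fixed $G_2a^4\ln s$. The parameters of \cite{bn} correspond to $G_2a^4\approx0.5$ and to $X_{ij}$ of order one, where subleading logarithms need not be small. We have made no comparison with data. Second, like other leading logarithmic sums, (\ref{main}) eventually exceeds the unitarity limit. Third, it is a result for the Gaussian model on the pyramids of \cite{dfk,bn}, not for full QCD. It involves the individual $X_{ij}$, and so it depends on the position of the apex even for $\kappa=0$, where $\chi$ does not. Finding the non-Gaussian correlators which cancel this dependence remains an open problem.

\begin{thebibliography}{99}
\bibitem{na91} O. Nachtmann, Ann. Phys. 209 (1991) 436.
\bibitem{dfk} H. G. Dosch, E. Ferreira, A. Kr\"amer, Phys. Rev. D50 (1994) 1992.
\bibitem{msv} H. G. Dosch, Phys. Lett. B190 (1987) 177; H. G. Dosch, Yu. A. Simonov, Phys. Lett. B205 (1988) 339.
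\bibitem{bn} E. R. Berger, O. Nachtmann, Eur. Phys. J. C7 (1999) 459, hep-ph/9808320.
\bibitem{ssp} A. I. Shoshi, F. D. Steffen, H. J. Pirner, Nucl. Phys. A709 (2002) 131, hep-ph/0202012.
\bibitem{ssdp} A. I. Shoshi, F. D. Steffen, H. G. Dosch, H. J. Pirner, Phys. Rev. D68 (2003) 074004, hep-ph/0211287.
\bibitem{gm} M. Giordano, E. Meggiolaro, N. Moretti, arXiv:1203.0961; M. Giordano, E. Meggiolaro, JHEP 03 (2014) 002, arXiv:1311.3133.
\bibitem{kd} W. Kornelis, H. G. Dosch, \emph{Higher cumulants in the cluster expansion in QCD}, hep-th/0003207.
\bibitem{na96} O. Nachtmann, \emph{High energy collisions and nonperturbative QCD}, hep-ph/9609365.
\bibitem{fg} H. M. Fried, Y. Gabellini, \emph{Non-abelian eikonals}, hep-ph/9607270.
\bibitem{fl} Y. J. Feng, C. S. Lam, \emph{Multiple reggeon exchange from summing QCD Feynman diagrams}, hep-ph/9606351.
\bibitem{esv} M. G. Echevarria, I. Scimemi, A. Vladimirov, Phys. Rev. D93 (2016) 054004, arXiv:1511.05590.
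\bibitem{ch} S. Caron-Huot, JHEP 05 (2015) 093.
\bibitem{megg} E. Meggiolaro, Z. Phys. C76 (1997) 523.
\bibitem{rd} M. Rueter, H. G. Dosch, Phys. Lett. B380 (1996) 177.
\end{thebibliography}

\end{document}
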